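\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym,url}

\newcommand{\OK}{{\mathcal O}_K}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\cond}{{\mathfrak f}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\Ksh}{K^{\rm sh}}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\charic}{\operatorname{char}}

\newenvironment{ProofOf}[1]{\par\noindent{\em Proof of #1.}}%
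                        {\hspace*{\fill}\nobreak$\Box$\par\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}

\begin{document}

\title[Minimisation theorems]%
{Minimisation theorems for \\ insoluble genus one curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Fisher and Radi\v{c}evi\'{c} showed that a bidegree $(2,2)$-form,
  $3 \times 3 \times 3$ cube or $2 \times 2 \times 2 \times 2$
  hypercube has minimal level zero if its genus one curve is soluble.
  We remove the solubility hypothesis and determine the minimal level
  exactly, over any field with a discrete valuation. The answer
  involves a conductor of the curve, which over a local field is the
  conductor of the character given by Tate duality. We also show that
  this conductor is the minimal level of the curve in any degree
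  $n \ge 2$, even when the residue characteristic divides $n$.
\end{abstract}

\maketitle

\renewcommand{\theenumi}{\roman{enumi}}

\section{Introduction}

Let $C$ be a smooth curve of genus one, given by equations with
rational coefficients. There are many equivalent equations with
integer coefficients, and one would like to know the smallest
discriminant that occurs among them. The minimal discriminant of the
Jacobian is a lower bound. The problem is to say by how much this bound
is missed.

The question can be asked one prime at a time. So let $K$ be a field
with a normalised discrete valuation $v$, valuation ring $\OK$,
uniformiser $\pi$ and residue field $k$, and let $\Ksh$ be its strict
Henselisation. All characteristics are allowed. Unless we say so, $K$
need not be complete and $k$ need not be perfect.

By a {\em model} $\Phi$ we mean either a generalised binary quartic,
ternary cubic or quadric intersection, as in \cite{CFS}, or a
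$(2,2)$-form, $3 \times 3 \times 3$ cube or
$2 \times 2 \times 2 \times 2$ hypercube, as in \cite{BH} and
\cite{FR}. We take the discriminant $\Delta$ and the notion of
$K$-equivalence from \cite{CFS} and \cite{FR}. If $\Phi$ is
non-singular, meaning that $\Delta(\Phi) \ne 0$, then it determines a
genus one curve $C$. Let $E$ be the Jacobian of $C$, and $\Delta_E$ its
minimal discriminant. For $0 \ne P \in E(K)$ put
$\kappa(P) = \max(0,-v(x_P)/2)$, where $x_P$ is the $x$-coordinate of
$P$ on a minimal Weierstrass equation. Models of the last three kinds
come with non-zero marked points in $E(K)$. We write $\kappa(\Phi)$ for
the largest value of $\kappa$ at a marked point, and put
$\kappa(\Phi) = 0$ if there is none. If $\Phi$ has coefficients in
$\OK$ then
\begin{equation}
\label{level}
 v(\Delta(\Phi)) = v(\Delta_E) + 12 \kappa(\Phi) + 12 \ell(\Phi)
\end{equation}
for an integer $\ell(\Phi) \ge 0$, called the {\em level}; see
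\cite[Lemma 3.2]{CFS} and \cite[Lemmas 2.2, 3.2, 4.1]{FR}. The
{\em minimal level} of $\Phi$ is the least level of an integral model
$K$-equivalent to it.

Fisher and Radi\v{c}evi\'{c} \cite[Section 5]{FR} proved that
$(2,2)$-forms, cubes and hypercubes have minimal level $0$ when $C$ has
a point over an unramified extension of $K$. They also gave insoluble
examples of positive minimal level. For genus one curves of degree
$n \le 5$, with $k$ perfect, more is known: the minimal level is $0$ if
$C(\Ksh) \ne \emptyset$, and otherwise it is at least $1$, with
equality if $\charic(k) \nmid n$. This is due to Liu \cite{Liu96} for
$n=2$, to Cremona, Fisher and Stoll \cite[Theorem 3.5]{CFS} for
$n \le 4$, and to Fisher \cite{F5} for $n=5$. Sadek \cite{Sa} studied
the soluble case by way of regular models, and Radi\v{c}evi\'{c}
\cite{Ra} extended it to higher degrees. As far as we know, the minimal
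level of an insoluble curve has not been determined when $\charic(k)$
divides $n$, even in the absence of marked points.

In this article we attach to $C$ an integer $\cond(C) \ge 0$, its
{\em conductor}, and prove in Theorem~\ref{main} that for every
non-singular model, of any of the six kinds,
\begin{equation}
\label{formula}
 \text{minimal level of } \Phi \,=\, \max\big(\cond(C) - \kappa(\Phi),\, 0\big).
\end{equation}
If $C(\Ksh) \ne \emptyset$ then $\cond(C) = 0$, and we recover the
theorem of \cite{FR}. If $K$ is a local field then $\cond(C)$ is the
least $r$ such that $C$ is orthogonal, under Tate duality, to the $r$th
step $E_r(K)$ of the usual filtration of $E(K)$. It follows for instance
that the largest minimal level is $3$ for $(2,2)$-forms over $\Q_2$,
and $2$ for cubes over $\Q_3$.

Here is the definition of the conductor. Let $\EE_0$ be the identity
component of the N\'eron model of $E$, that is, the smooth locus of a
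minimal Weierstrass model. Let $\EE_{r+1}$ be the dilatation of $\EE_r$
at the origin of its special fibre \cite[3.2]{BLR}. Thus a morphism
from a flat $\OK$-scheme to $\EE_r$ factors through $\EE_{r+1}$ if and
only if it is zero on the special fibre. Each $\EE_r$ is a smooth group
scheme with connected fibres and generic fibre $E$. We put
$E_r(K) = \EE_r(\OK)$. For $r \ge 1$ the non-zero points of this group
are those with $\kappa(P) \ge r$.

We write $\Br$ for $H^2_{\text{\'et}}(-,\Gm)$, and recall that the
Brauer group of a regular integral scheme injects into that of its
function field. If $Y/\OK$ is proper and flat with generic fibre $C$,
and $U/\OK$ is flat, then the Leray spectral sequence gives an exact
sequence
\begin{equation}
\label{leray}
 \Pic U \to \Pic (Y \times U) \to \Pic_Y(U) \to \Br U \to \Br(Y \times U),
\end{equation}
where $\Pic_Y$ is the relative Picard functor. Take $U = E = \Pic^0_C$,
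and let $\alpha \in \Br E$ be the image of the identity map. A point
$P \in E(K)$ is the class of a line bundle on $C$ if and only if
$\alpha(P) = 0$. We define
\[ \cond(C) = \min \{ r \ge 0 : \alpha \in \Br \EE_r \}. \]

In Section~\ref{sec:gor} we study the $\OK$-schemes defined by integral
models, and obtain a lower bound for their level. In
Section~\ref{sec:reg} we construct such schemes from the minimal
regular model of $C$. In Section~\ref{sec:cond} we show that this
construction attains the lower bound, and establish the properties of
the conductor. The formula~\eqref{formula}, and a version in arbitrary
degree, are proved in Section~\ref{sec:min}.

\section{Gorenstein models}
\label{sec:gor}

Let $\Lambda \subset H^1(C,\OO_C)$ be the Lie algebra of $\EE_0$, so
that $\EE_r$ has Lie algebra $\pi^r \Lambda$. Let $\omega_E$ be the
differential on $C$ that is Serre dual to a generator of $\Lambda$. It
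corresponds to a N\'eron differential on $E$.

A {\em Gorenstein model} of $C$ is a flat projective $\OK$-scheme $Y$
with generic fibre $C$, such that $Y_k$ is Gorenstein with trivial
dualising sheaf and $H^0(Y_k,\OO) = k$. The last condition implies that
$H^1(Y,\OO_Y)$ is torsion-free. It is therefore equal to
$\pi^r \Lambda$ for some integer $r$, which we call the {\em level} of
$Y$. By duality, $\omega_{Y/\OK}$ is generated by $\pi^{-r} \omega_E$.

\begin{lemma}
\label{lem:eqns}
Let $\Phi$ be a non-singular integral generalised binary quartic,
ternary cubic or quadric intersection. If $\Phi$ mod $\pi$ defines a
curve, then $\Phi$ defines a Gorenstein model of level $\ell(\Phi)$.
Otherwise $\Phi$ is not minimal.
\end{lemma}
\begin{proof}
In the first case $\Phi$ defines a flat complete intersection $Y$, in
$\PP(1,1,2)$, $\PP^2$ or $\PP^3$, and this is a Gorenstein model by
adjunction. The residue differential $\omega_\Phi$ generates
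$\omega_{Y/\OK}$. By \cite[Section 5.4]{F1}, $\Delta(\Phi)$ is the
discriminant of the pair $(C,\omega_\Phi)$; this is an identity over
$\Z$, so holds in every characteristic. If $Y$ has level $r$ then we
obtain $v(\Delta(\Phi)) = v(\Delta_E) + 12 r$.

In the second case, either a ternary cubic vanishes mod $\pi$, or two
quadrics are linearly dependent mod $\pi$, or they have a common linear
factor mod $\pi$, say $x_1$. We lower the level by dividing by $\pi$,
having first replaced $x_1$ by $\pi x_1$ in the last of these
situations.
\end{proof}

\begin{thm}
\label{thm:gor}
Let $Y$ be a Gorenstein model of $C$ of level $r$.
\begin{enumerate}
\item We have $r \ge 0$ and $\Pic^0_Y \cong \EE_r$. In particular
  $r \ge \cond(C)$.
\item Let $Q$ be a line bundle of degree $0$ on $C$, with class
  $P \ne 0$. If $\kappa(P) \le r$ then $Q$ extends to an $\OK$-flat
  coherent sheaf $\QQ$ on $Y$ with $H^0(Y,\QQ) = H^1(Y,\QQ) = 0$.
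\end{enumerate}
\end{thm}

For plane cubics the description of $\Pic^0_Y$ in (i) is due to Artin,
Rodriguez-Villegas and Tate \cite{ARVT}. The proof of (ii) uses
elementary modifications, in the manner of Langton \cite{La}. Both parts
depend on the next lemma.

\begin{lemma}
\label{lem:stable}
Let $Y$ be a Gorenstein model, $k'/k$ a field extension, and
$W \subset Y_{k'}$ a closed subscheme other than $\emptyset$ and
$Y_{k'}$. Then $\chi(\OO_W) \ge 1$.
\end{lemma}
\begin{proof}
The dual of $H^1(W,\OO_W)$ is $\Hom(\OO_W,\OO_{Y_{k'}})$. A non-zero
element of this space would send $1$ to a non-zero constant, which is
impossible as $W \ne Y_{k'}$. So $\chi(\OO_W) = h^0(\OO_W) \ge 1$.
\end{proof}

\begin{ProofOf}{Theorem~\ref{thm:gor}}
(i) Since $Y$ is a cohomologically flat curve, $\Pic_Y$ is a smooth
algebraic space with Lie algebra $H^1(Y,\OO_Y)$ \cite[8.3, 8.4]{BLR}.
We first check that $G = \Pic_Y^0$ is separated. Let $R$ be a discrete
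valuation ring dominating $\OK$, with residue field $k'$. Let $\QQ$ be
a generically trivial line bundle on $Y_R$ representing a point of $G$.
A generator of $H^0(Y_R,\QQ)$ gives a non-zero map
$\QQ_{k'}^{-1} \to \OO_{Y_{k'}}$. Its image is
$\QQ^{-1} \otimes \OO_W$ for some $W \ne \emptyset$, and is also the
ideal sheaf of some $W' \ne Y_{k'}$. As $\QQ_{k'}$ is algebraically
equivalent to zero, $\chi(\OO_W) + \chi(\OO_{W'}) = 0$.
Lemma~\ref{lem:stable} forces $W' = \emptyset$, and so $\QQ$ is
trivial. Thus $G$ is separated, and hence a scheme \cite{An}.

The N\'eron property gives a homomorphism $G \to \EE_0$. If it factors
through $\EE_s$ then $s \le r$, as we see from the Lie algebras. Take
$s$ as large as possible. Then $G_k \to (\EE_s)_k$ is a non-zero
homomorphism of smooth connected groups of dimension one, and so is an
isogeny. Therefore $G \to \EE_s$ is separated, birational, quasi-finite
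and surjective. By Zariski's main theorem it is an isomorphism, and so
$s = r$. Its inverse is an element of $\Pic_Y(\EE_r)$, whose image in
$\Br \EE_r$ under~\eqref{leray} extends $\alpha$.

(ii) For any flat coherent extension $\QQ$ of $Q$, we have
$H^0(Y,\QQ) = 0$, and $H^1(Y,\QQ)$ has finite length. Choose $\QQ$ to
make this length least, and suppose it is positive. Then $\QQ_k$ has a
non-zero section, generating a subsheaf $\OO_W$. Let $\QQ'$ be the
inverse image of $\OO_W$ under
$\pi^{-1} \QQ \to \pi^{-1}\QQ/\QQ \cong \QQ_k$. This is another flat
extension of $Q$, and
\[ \len H^1(Y,\QQ') = \len H^1(Y,\QQ) - \chi(\OO_W). \]
By Lemma~\ref{lem:stable} and our choice of $\QQ$, we must have
$W = Y_k$. Since $\QQ_k$ and $\OO_{Y_k}$ have the same Hilbert
polynomial, they are isomorphic. So $\QQ$ is a line bundle, and defines
a point of $\Pic^0_Y(\OK) = \EE_r(\OK)$ that reduces to zero. This
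gives the contradiction $\kappa(P) \ge r+1$.
\end{ProofOf}

\section{Regular models}
\label{sec:reg}

Let $X/\OK$ be the minimal regular model of $C$, and $\omega_X$ its
relative dualising sheaf. Write $X_k = mF$, where $m$ is the greatest
common divisor of the multiplicities of the components. The
intersection pairing on vertical divisors is negative semi-definite,
with kernel $\Z F$. Since $X$ is minimal and $C$ has genus one,
$\omega_X$ has degree $0$ on every component of $X_k$. (See
\cite[Chapter 9]{Liu} for these facts.) So $\omega_E$, viewed as a
rational section of $\omega_X$, has divisor $dF$ for some integer $d$.

Let the torsion submodule of $H^1(X,\OO_X)$ have length $t$, and let
the image of $H^1(X,\OO_X)$ in $H^1(C,\OO_C)$ be $\pi^{t'} \Lambda$. We
put
\[ \tau = t - t', \qquad N_r = mr - d, \qquad
   h(j) = \len H^1(jF,\OO_{jF}), \]
with $h(0) = 0$. (If $k$ is perfect then $\tau = 0$ by \cite{LLR}, but
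we do not need this.) When $N_r \ge 0$ we let $I_r$ be the kernel of
the surjection $H^1(X,\OO_X) \to H^1(N_rF,\OO)$. We say that an integer
$r$ is {\em good} if $N_r \ge 0$ and $I_r$ is torsion-free.

\begin{lemma}
\label{lem:good}
If $N_r \ge 0$ then $I_r$ has image $\pi^r \Lambda$ in $H^1(C,\OO_C)$,
and $h(N_r) \le r + \tau$, with equality if and only if $r$ is good.
All large $r$ are good, and if $r$ is good then so is $r+1$.
\end{lemma}
\begin{proof}
Dividing by $\pi^{-r} \omega_E$ identifies $\omega_X$ with
$\OO_X(-N_rF)$. So $I_r$ is the image of $H^1(X,\omega_X)$. By
Grothendieck duality, the trace map $H^1(X,\omega_X) \to \OK$ is
surjective with torsion kernel. This gives the first statement, and
shows that $h(N_r) = r + \tau - \len (I_r)_{\rm tors}$. The last
statement holds because $I_{r+1} = \pi I_r$.
\end{proof}

\begin{thm}
\label{thm:constr}
Let $r$ be good, and let $L$ be a line bundle on $C$ of degree
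$n \ge 2$. Then $C$ has a Gorenstein model $Y$ of level $r$ to which
$L$ extends. For $n \ge 3$ we may take $Y \subset \PP^{n-1}_{\OK}$,
with $\OO(1)$ extending $L$ and with arithmetically Gorenstein fibres.
For $n = 2,3,4$ we may take $Y$ to be defined by an integral
generalised binary quartic, ternary cubic or quadric intersection
representing $(C,L)$.
\end{thm}

\begin{proof}
Put $Z = N_r F$ and identify $\omega_X = \OO_X(-Z)$. Let $D = \Spec B$
be the closure in $X$ of an effective divisor in $|L|$. It is finite
and flat of degree $n$ over $\OK$. Consider the subsheaves
\[ \FF_i = \sum_{j=0}^i \OO_X(jD - jZ) \]
of the constant sheaf $K(C)$. If $f$ and $z$ are local equations for
$D$ and $Z$, then $\bigcup \FF_i$ is locally
$\OO_X[z/f] = \OO_X[T]/(fT - z)$, filtered by degree in $T$. It follows
that $\FF_i/\FF_{i-1} = \MM^{i}$ for $i \ge 1$, where
$\MM = \OO_X(D-Z)|_D$ is the dualising sheaf of $D$. Setting $T = 0$
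gives compatible maps $\FF_i \to \OO_Z$.

The module $M = H^0(D,\MM) = \Hom(B,\OK)$ is free of rank one over $B$.
Let $\varepsilon : M \to \OK$ be evaluation at $1$, and let $V$ be its
kernel. The connecting map $\partial$ for
$0 \to \OO_X \to \FF_1 \to \MM \to 0$ is the composite
\[ M \to H^1(X,\omega_X) \to H^1(X,\OO_X). \]
The first arrow followed by the trace is $\pm \varepsilon$. Since $r$
is good, the second arrow is the trace followed by an isomorphism
$\OK \cong I_r$. So $\partial$ has kernel $V$ and image $I_r$.
Therefore $H^1(X,\FF_1) \to H^1(Z,\OO_Z)$ is an isomorphism. The maps
$H^1(X,\FF_{i-1}) \to H^1(X,\FF_i)$ are surjective and commute with the
maps to $H^1(Z,\OO_Z)$. They are thus isomorphisms for $i \ge 2$.

Let $A = \bigoplus_{i \ge 0} H^0(X,\FF_i)$, and let $x \in A_1$ be the
constant function $1$. Then $A$ is a graded $\OK$-algebra with
$A \otimes K = \bigoplus H^0(C,L^i)$, and we have shown that
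\[ A/xA = \OK \oplus V \oplus M^2 \oplus M^3 \oplus \cdots, \]
where the powers of $M$ are taken over $B$. This is a free
$\OK$-module, so $x$ is not a zero-divisor on $A_{\kbar}$. (The same
ring appears in the work of Casnati and Ekedahl \cite{CE} on Gorenstein
covers.)

We now work over $\kbar$. The hyperplane $V \subset M$ is not a
$B$-submodule, since its annihilator $\kbar \cdot 1$ is not an ideal of
$B$. So $V$ generates $M$, and contains a generator $x'$. Then $x,x'$
is a regular sequence on $A_{\kbar}$. We use the powers of $x'$ to
identify each $M^i$ with $B$. The form
$(b,b') \mapsto \varepsilon(bb')$ on $B$ is non-degenerate, and
$1 \in V = 1^\perp$. We find
\[ A_{\kbar}/(x,x') = \kbar \,\oplus\, 1^\perp/\langle 1 \rangle
   \,\oplus\, B/1^\perp. \]
Multiplication from degree $1$ to degree $2$ is the non-degenerate form
induced on $1^\perp/\langle 1 \rangle$. So this ring is Gorenstein,
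with Hilbert function $1,n-2,1$.

It follows that $A_k$ is Gorenstein of dimension $2$, and is its own
graded canonical module. Hence $Y = \Proj A$ is a Gorenstein model of
$C$. The sheaf $\OO(1)$ is invertible, since $A_1$ has no base points,
and it extends $L$. If $n=2$ then $A$ is free over $\OK[A_1]$ with
basis $1,y$, where $\deg y = 2$, and the relation for $y^2$ is a
generalised binary quartic. If $n \ge 3$ then $A$ is generated in
degree $1$. For $n = 3,4$ the ring $A_k$ is Gorenstein of codimension
at most $2$, and so a complete intersection. Its equations are a cubic
or two quadrics, and they lift to equations for $A$ by flatness.

Finally, $x=0$ cuts out a copy of $D$ on $Y$, with $\OO(1)|_D = \MM$,
and $H^1(Y,\OO(1)) = 0$. So $H^1(Y,\OO_Y)$ is the image of $M$ in
$H^1(C,\OO_C)$ under the connecting map. This is the image of $I_r$,
which is $\pi^r \Lambda$ by Lemma~\ref{lem:good}.
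\end{proof}

By Theorems~\ref{thm:gor} and~\ref{thm:constr}, every good integer is
at least $\cond(C)$. In particular $\cond(C)$ is finite, and there is a
least good integer $\lambda \ge \cond(C)$.

\section{The conductor}
\label{sec:cond}

If $K$ is a local field (complete, with $k$ finite) then we write
$\psi_C : E(K) \to \Q/\Z$ for the map sending $P$ to the invariant of
$\alpha(P)$. Up to sign this is the character corresponding to $C$
under Tate duality; see \cite{Li} and \cite{Mi}.

\begin{thm}
\label{thm:cond}
Let $C/K$ be a smooth curve of genus one.
\begin{enumerate}
\item We have $\cond(C) = \lambda$. The conductor is unchanged by
  completion and by strict Henselisation.
\item If $C(\Ksh) \ne \emptyset$ then $\cond(C) = 0$. The converse
  holds if $k$ is perfect.
\item If $K$ is a local field then $\cond(C)$ is the least $r \ge 0$
  such that $\psi_C$ is trivial on $E_r(K)$.
\item Suppose that $C$ has a line bundle of degree $n \ge 1$. If
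  $\charic(k) \nmid n$ then $\cond(C) \le 1$. If $\charic(K) = 0$ and
  $\charic(k) = p > 0$ then
  \[ \cond(C) \le v(n) + \left\lfloor \frac{v(p)}{p-1} \right\rfloor + 1. \]
\end{enumerate}
\end{thm}

Our method is to filter $\Pic X$ by restriction to the divisors $jF$.
This goes back to Raynaud, and was related to Shafarevich duality by
Bertapelle and Tong \cite{BT}, for $k$ algebraically closed. Part (iii)
may be compared with the results of Bright and Newton \cite{BN} on
evaluating Brauer classes on $p$-adic discs.

Regular models and N\'eron models commute with completion and strict
Henselisation \cite[9.3]{Liu}, \cite[7.2]{BLR}. So these operations do
not change $m$, $d$, $\tau$, $h$ or $\lambda$. {\em In the next three
lemmas we assume that $K$ is complete and $k$ is separably closed.} We
write $\Pic^0 X$ for the group of line bundles of degree $0$ on every
component of $X_k$. It contains $\OO_X(F)$, which has order exactly
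$m$. By adjunction $\chi(\OO_{jF}) = 0$ for all $j$. In particular
$h(1) \ge 1$.

\begin{lemma}
\label{lem:jump}
Let $\QQ \in \Pic^0 X$ and $j \ge 1$. The difference
\[ \len H^1(jF,\QQ) - \len H^1((j-1)F,\QQ) \]
is positive if $\QQ$ and $\OO_X((d+j)F)$ are isomorphic on $jF$, and is
zero otherwise. If $k$ is perfect then it is at most $1$.
\end{lemma}
\begin{proof}
Let $\NN = \QQ^{-1}((d+j)F)$. We recall Mumford's argument \cite{Mu}
that a non-zero section of $\NN|_F$ vanishes nowhere. Write
$F = F_1 + F_2$, where $F_1$ is the largest subdivisor on which the
section vanishes. We obtain a section of $\NN(-F_1)|_{F_2}$ that
vanishes on no component of $F_2$. So $F_1^2 = -F_1 \cdot F_2 \ge 0$,
which forces $F_1 = 0$. Since $\NN$ has degree $0$ on each component,
the section has no zeros. In particular $h^0(F,\NN) \le 1$ if $k$ is
algebraically closed.

The dualising sheaf of $jF$ is the restriction of $\OO_X((d+j)F)$. So
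by duality, the difference in question is the length of the image of
$H^0(jF,\NN) \to H^0(F,\NN)$. By the previous paragraph, this image is
non-zero exactly when $\NN$ is trivial on $jF$.
\end{proof}

We need a parameter space for $\Pic^0 X$. The group scheme
$\Pic^0_{X_k}$ is of finite type, and classifies the line bundles of
degree $0$ on every geometric component \cite[9.2/13]{BLR}. So we can
fix a horizontal effective divisor $D_0$ on $X$ such that, for every
such bundle $\QQ$, the twist $\QQ(D_0)$ is globally generated and has
no $H^1$. Let $\HH$ be the $\OK$-scheme of relative effective Cartier
divisors $D$ on $X$ for which $\OO(D - D_0)$ lies in $\Pic^0_X$. It is
smooth, because $X$ is a relative curve. By the choice of $D_0$, the
map $\HH_k \to \Pic^0_{X_k}$ is smooth and surjective, with
geometrically irreducible fibres. So $\HH_k$ is geometrically
irreducible. Every element of $\Pic^0 X$ is $\OO_X(D - D_0)$ for some
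$D \in \HH(\OK)$, and the tangent space to $\HH$ along $D_0$ surjects
onto $H^1(X,\OO_X)$. By the N\'eron property and the connectedness of
$\HH_k$, the map $D \mapsto [D - D_0]$ extends to a morphism
$\phi : \HH \to \EE_0$.

\begin{lemma}
\label{lem:theta}
We have $d \ge 0$. If $\QQ \in \Pic^0 X$ then its class $P$ lies in
$E_0(K)$, and if $P \ne 0$ then $\len H^1(X,\QQ) = \kappa(P) + \tau$.
\end{lemma}
\begin{proof}
We have just seen that $P \in E_0(K)$. As $D$ varies over $\HH$, the
restriction maps
\[ H^0(X,\OO(D)) \to H^0(D_0,\OO(D)|_{D_0}) \]
form a map of vector bundles of equal rank. At a section $D$ the kernel
and cokernel are $H^0$ and $H^1$ of $\OO_X(D-D_0)$. The determinant
defines a divisor $\Theta$ on $\HH$. On the generic fibre, both
$\Theta$ and $\phi^*(0)$ are supported on the irreducible divisor
$|D_0|$.

We compare their local equations along the section $D_0$. There we may
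choose bases in which the matrix is diagonal, with entries
$0,e_2,e_3,\ldots$, where $v(e_2 e_3 \cdots) = t$. Let $\xi$ be a
tangent vector, with image $\overline{\xi}$ in
$H^1(X,\OO_X)/{\rm torsion} \cong \OK$. The derivative along $\xi$ of
the top left entry is $\overline{\xi}$, up to a unit, since the first
order variation of the map is cup product with the image of $\xi$ in
$H^1(X,\OO_X)$. So, up to units, the determinant has derivative
$\pi^t \overline{\xi}$. A local equation for $\phi^*(0)$ has derivative
$\pi^{t'} \overline{\xi}$, by the definition of $t'$.

We can choose $\xi$ with $\overline{\xi} = 1$. Therefore $t' \ge 0$. By
duality this says that $\omega_E \in H^0(X,\omega_X)$, and so
$d \ge 0$. We also see that $\Theta$ and $\phi^*(0)$ both have
multiplicity one along $|D_0|$. They thus differ by a multiple of
$\HH_k$, and comparing derivatives gives
$\Theta = \phi^*(0) + \tau \HH_k$. Pulling back by a section $D$ with
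$\QQ \cong \OO_X(D-D_0)$ proves the formula.
\end{proof}

Let $\Pi_j \subset \Pic^0 X$ be the subgroup of line bundles that are
trivial on $jF$, with $\Pi_0 = \Pic^0 X$.

\begin{lemma}
\label{lem:key}
Suppose that $\lambda \ge 1$, and that $h$ takes the value
$\lambda - 1 + \tau$. Let $j \ge 0$ be least with
$h(j) = \lambda - 1 + \tau$.
\begin{enumerate}
\item Every element of $\Pi_j$ has class in $E_{\lambda-1}(K)$.
\item The line bundle $\TT = \OO_X((d+j)F)$ lies in $\Pi_j$, and
  $m \nmid d+j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $\QQ \in \Pi_j$ then $H^1(X,\QQ)$ surjects onto
$H^1(jF,\OO_{jF})$. Now apply Lemma~\ref{lem:theta}.

(ii) The first statement is clear if $j=0$, and otherwise follows from
Lemma~\ref{lem:jump}. Suppose $m \mid d+j$, so that $j = N_r$ for some
$r$. Since $h(N_\lambda) = \lambda + \tau > h(j)$ we have
$r \le \lambda - 1$. Lemma~\ref{lem:good} then shows that
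$r = \lambda - 1$ and that $r$ is good. This contradicts the definition
of $\lambda$.
\end{proof}

\begin{ProofOf}{Theorem~\ref{thm:cond}}
(i) We know that $\cond(C) \le \lambda$. Suppose, for a contradiction,
that $r = \lambda - 1 \ge 0$ and $\alpha \in \Br \EE_r$. This remains
true on completing $\Ksh$, so we may assume that $K$ is complete and
$k$ is separably closed.

The scheme $X \times \EE_r$ is regular. So $\alpha$ dies in
$\Br(X \times \EE_r)$, and by~\eqref{leray} it comes from some
$\sigma \in \Pic_X(\EE_r)$. On $E$, this element differs from the
identity map by a line bundle on $C \times E$, and any such bundle
extends to $X \times \EE_r$. We may therefore assume that $\sigma$
extends the identity map. Twisting by a vertical divisor on $X$, we may
also assume that $\sigma(0) = \OO_X$. Since $(\EE_r)_k$ is connected,
$\sigma(P) \in \Pic^0 X$ for all $P \in E_r(K)$.

Choose $P \ne 0$ in $E_r(K)$ with $\kappa(P) = r$. By
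Lemma~\ref{lem:theta}, $H^1(X,\sigma(P))$ has length $r + \tau$. This
module is equal to $H^1(iF,\sigma(P))$ for all large $i$. Take the
least such $i \ge 0$. If $i \ge 1$ then, by Lemma~\ref{lem:jump},
$\sigma(P)$ restricts to the dualising sheaf of $iF$, and so
$r + \tau = \len H^0(iF,\OO_{iF}) = h(i)$. If $i=0$ then
$r + \tau = h(0)$. Either way Lemma~\ref{lem:key} applies, giving us
$j$ and $\TT$.

We now join $\OO_X$ to $\TT$ inside $\Pi_j$. More precisely, we find a
regular integral flat $\OK$-scheme $U$, with $U_k$ smooth and
geometrically irreducible, and a morphism $U \to \HH$, such that the
line bundle $\mathcal{U} = \OO(D - D_0)$ on $X \times U$ has these
properties: it specialises into $\Pi_j$ at every $u \in U(\OK)$, and it
specialises to $\OO_X$ and $\TT$ at two points $u_0, u_1 \in U(\OK)$.

If $j = 0$ we take $U = \HH$. Suppose $j \ge 1$. Since $\TT$ is trivial
on $jF$ and $H^1(X,\TT(D_0 - jF)) = 0$, there is a divisor
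$D_1 \in |\TT(D_0)|$ with $D_1 \cap jF = D_0 \cap jF$. On an affine
neighbourhood of the finite set $D_0 \cap X_k$, the divisors $D_0$ and
$D_1$ have equations $f_0$ and $f_1$ that agree on $jF$. For each $i$,
the equation $f_0 + T(f_1 - f_0)$ defines a relative Cartier divisor on
$X$ over $\OK[T]/(\pi^i)$, supported on
$(D_0 \cap X_k) \times {\mathbb A}^1$. By Grothendieck's existence
theorem these give a point of $\HH$ over the $\pi$-adic completion
$\OK\langle T \rangle$ of $\OK[T]$. We take
$U = \Spec \OK\langle T \rangle$, with $u_0$ and $u_1$ given by $T=0$
and $T=1$. Every divisor in this family agrees with $D_0$ on $jF$, as
required.

In both cases $X \times U$ is regular, and the reductions of the points
of $U(\OK)$ are dense in $U_k$. So Lemma~\ref{lem:key}(i), and the
universal property of dilatations, show that $\phi : U \to \EE_0$
factors through $\EE_r$. The elements $\mathcal{U}$ and
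$\sigma \circ \phi$ of $\Pic_X(U)$ agree over $U_K$. Since $\Br U$
injects into $\Br U_K$, their difference is represented by a line
bundle on $X \times U$. Up to a line bundle on $U$, it is given by a
divisor supported on $X_k \times U_k$. Every such divisor is pulled
back from $X$. So the difference takes the same value at $u_0$ and
$u_1$. As $\phi(u_0) = \phi(u_1) = 0$, we conclude that
$\TT \cong \OO_X$. This contradicts Lemma~\ref{lem:key}(ii).

Thus $\cond(C) = \lambda$. The second statement in (i) follows, since
we have already noted that it is true of $\lambda$.

\medskip

(ii) If $C(\Ksh) \ne \emptyset$ then $C$ has a Poincar\'e bundle over
$\Ksh$. So $\alpha$ vanishes there, and $\cond(C) = 0$ by (i). For the
converse we show, for $k$ perfect, that
\begin{equation}
\label{chain}
 \lambda = 0 \implies N_\lambda = 0 \implies m = 1 \implies
 C(\Ksh) \ne \emptyset.
\end{equation}
The first implication holds since $d \ge 0$ and $N_\lambda \ge 0$. If
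$N_\lambda = 0$ then $\lambda + \tau = 0$, and so
$h(m) = h(N_{\lambda+1}) = 1$. But $h(1) \ge 1$, and $h(m) > h(m-1)$ by
Lemma~\ref{lem:jump}. Therefore $m=1$. Finally, over $\Ksh$ each
component of $X_k$ gives a divisor on $C$ of degree equal to its
multiplicity. So if $m=1$ there is a divisor of degree $1$, and hence a
point.

\medskip

(iii) If $r \ge \cond(C)$ and $P \in E_r(K)$ then
$\alpha(P) \in \Br \OK = 0$. It remains, when $\lambda \ge 1$, to find
a point of $E_{\lambda-1}(K)$ that is not the class of a line bundle on
$C$.

We pass to the completion of $\Ksh$, and write $\Fr$ for Frobenius. By
(ii) and~\eqref{chain} we have $N_\lambda \ge 1$, so
$h(N_\lambda) = \lambda + \tau \ge 1$. Since $h$ increases in steps of
at most $1$, it takes the value $\lambda - 1 + \tau$. Let $j$ and $\TT$
be as in Lemma~\ref{lem:key}. The filtration $(\Pi_i)$ is complete and
separated. Its first quotient is $\Pic^0_F(\kbar)$, and for $i \ge 1$
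the group $\Pi_i/\Pi_{i+1}$ is a quotient of the $\kbar$-vector space
$H^1(F,\OO(-iF)|_F)$. By Lang's theorem $\Fr - 1$ is surjective on each
of these groups, and hence on $\Pi_j$. So there exists $\QQ \in \Pi_j$
with $\QQ^{\Fr} \cong \QQ \otimes \TT$. Its class $P$ is fixed by
$\Fr$, and so lies in $E_{\lambda-1}(K)$ by Lemma~\ref{lem:key}(i).

Suppose that $P$ is the class of a line bundle defined over $K$. Then
$\QQ \cong \QQ_0(V)$, where $\QQ_0$ is defined over $\OK$ and $V$ is a
vertical divisor. This gives $V^{\Fr} - V = (d+j+im)F$ for some
$i \in \Z$. The coefficients on the left add up to zero. So
$m \mid d+j$, contrary to Lemma~\ref{lem:key}(ii).

\medskip

(iv) Let $L$ have degree $n$. Comparing $L$ with its translates gives a
line bundle on $C \times E$ with classifying map $[n] : E \to E$.
Therefore $[n]^* \alpha = 0$. Put $s = 1$ in the first case, and
$s = \lfloor v(p)/(p-1) \rfloor + 1$ in the second. In the formal group
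of $E$ we have
\[ [n](\pi^s T) \equiv n \pi^s T \pmod{\pi^{s + v(n) + 1}}. \]
This is clear in the first case. In the second it follows from the
usual estimates for the formal logarithm and exponential
\cite[Chapter IV]{Sil}. So $[n]$ extends to an \'etale morphism
$\EE_s \to \EE_{s+v(n)}$ that is an isomorphism on special fibres. By
\'etale excision the sequence
\[ \Br \EE_{s+v(n)} \to \Br E \oplus \Br \EE_s \to \Br E \]
is exact, where the second arrow is
$(\beta,\gamma) \mapsto [n]^*\beta - \gamma|_E$. It sends $(\alpha,0)$
to zero, and so $\alpha \in \Br \EE_{s+v(n)}$.
\end{ProofOf}

\section{Minimisation theorems}
\label{sec:min}

We can now prove~\eqref{formula}. In view of~\eqref{level} it takes the
following form.

\begin{thm}
\label{main}
Let $K$ be any field with a discrete valuation. Let $\Phi$ be a
non-singular $(2,2)$-form, $3 \times 3 \times 3$ cube,
$2 \times 2 \times 2 \times 2$ hypercube, generalised binary quartic,
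ternary cubic or quadric intersection over $K$, with genus one curve
$C$. The least value of $v(\Delta)$ on the integral models
$K$-equivalent to $\Phi$ is
\[ v(\Delta_E) + 12 \max\big(\kappa(\Phi),\cond(C)\big). \]
\end{thm}

\begin{Remark}
Suppose that $k$ is perfect, and that $\charic(k) \ne 2$ for
$(2,2)$-forms and hypercubes, or $\charic(k) \ne 3$ for cubes. By
Theorem~\ref{thm:cond} the minimal level is $1$ if
$C(\Ksh) = \emptyset$ and $\kappa(\Phi) = 0$, and is $0$ in all other
cases. So with marked points, level $0$ no longer implies solubility
over $\Ksh$. An example, with $\charic(k) \ne 2$, is
\[ \Phi = (x_1y_2 - x_2y_1)^2 + \pi x_1^2 y_1^2 + \pi^3 x_2^2 y_2^2. \]
Its discriminant as a form in $y_1,y_2$ is
$-4(\pi x_1^4 + \pi^4 x_1^2 x_2^2 + \pi^3 x_2^4)$, which has odd
valuation at every point of $\PP^1(\Ksh)$. Yet $\Phi$ has level $0$,
since the invariant of weight $3$ in \cite[Lemma 2.1]{FR} is the unit
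$2 - 2\pi^4$.
\end{Remark}

We first record the result in arbitrary degree.

\begin{thm}
\label{thm:alln}
Let $C/K$ be a smooth curve of genus one, $L$ a line bundle on $C$ of
degree $n \ge 2$, and $r$ an integer. Then $C$ has a Gorenstein model
of level $r$ if and only if $r \ge \cond(C)$. In that case the model
may be chosen so that $L$ extends to it, in the form described in
Theorem~\ref{thm:constr}.
\end{thm}
\begin{proof}
The condition is necessary by Theorem~\ref{thm:gor}(i). If it holds,
then $r$ is good by Theorem~\ref{thm:cond}(i) and Lemma~\ref{lem:good},
so Theorem~\ref{thm:constr} applies.
\end{proof}

\begin{ProofOf}{Theorem~\ref{main}}
Put $r = \max(\kappa(\Phi),\cond(C))$. For the first three kinds of
model considered in \cite{CFS}, the $K$-equivalence class of $\Phi$ is
determined by the pair $(C,L)$. The theorem then follows from
Lemma~\ref{lem:eqns} and Theorem~\ref{thm:alln}.

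A $(2,2)$-form or a cube embeds $C$ in $\PP^{n-1} \times \PP^{n-1}$,
with $n=2$ or $3$, by means of line bundles $L$ and $L \otimes Q$ of
degree $n$. These determine $\Phi$ up to $K$-equivalence, and the
marked point $P$ is the class of $Q$, up to sign; see \cite{BH} and
\cite[Section 5]{FR}. An integral $(2,2)$-form
$f_1 y_1^2 + f_2 y_1 y_2 + f_3 y_2^2$ has the same curve and
discriminant as the integral generalised binary quartic
$y^2 + f_2 y = -f_1 f_3$. An integral cube, viewed as a $3 \times 3$
matrix of linear forms, has the same curve and discriminant as its
determinant. So by~\eqref{level} and the cases already proved, every
integral model equivalent to $\Phi$ has
$v(\Delta) \ge v(\Delta_E) + 12r$.

To attain this bound, let $Y$ be the Gorenstein model of level $r$
given by Theorem~\ref{thm:alln} for the pair $(C,L)$. By
Lemma~\ref{lem:eqns} its equation has
$v(\Delta) = v(\Delta_E) + 12r$. Since $\kappa(P) \le r$,
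Theorem~\ref{thm:gor}(ii) extends $Q$ to a flat sheaf $\QQ$ on $Y$ with
no cohomology. Then $\QQ_k$ also has no cohomology.

\medskip

\paragraph{{\bf Case $n=2$}}
Let $Y$ have equation $y^2 + g_2 y = g_4$, and let
$\rho : Y \to \PP^1_{\OK}$ be the double cover. The sheaf
$\rho_* \QQ_k$ has rank $2$ and no cohomology, so it is $\OO(-1)^2$.
Hence $\rho_* \QQ \cong \OO(-1)^2$. Multiplication by $y$ is then given
by a matrix $M = (a_{ij})$ of integral binary quadratic forms in
$x_1,x_2$, with trace $-g_2$ and determinant $-g_4$. Put
\[ \Phi' = a_{21} y_1^2 + (a_{22} - a_{11}) y_1 y_2 - a_{12} y_2^2. \]
As a form in $y_1,y_2$ this has discriminant $g_2^2 + 4 g_4$. It
follows, by an identity over $\Z$, that $\Delta(\Phi')$ is the
discriminant of the equation for $Y$.

The form $\Phi'$ vanishes when $(y_1,y_2)^T$ is an eigenvector of
$M(x_1,x_2)$. At a point $(x_1:x_2:y)$ of $C$, the fibre of
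$L \otimes Q$ is the cokernel of $M(x_1,x_2) - y$. The sections of
$L \otimes Q$ vanishing at that point therefore form an eigenline of
$M(x_1,x_2)$. So $\Phi'$ defines the image of $C$ under
$|L| \times |L \otimes Q|$, and is $K$-equivalent to $\Phi$.

\medskip

\paragraph{{\bf Case $n=3$}}
Let $Y$ be defined by the ternary cubic $g$, and put
$S = \OK[x_1,x_2,x_3]$. We have $H^0(\QQ_k(i)) = 0$ for $i \le 0$ and
$H^1(\QQ_k(i)) = 0$ for $i \ge 0$. So $\bigoplus_i H^0(Y,\QQ(i))$ is
$\OK$-free, and its reduction is $\bigoplus_i H^0(Y_k,\QQ_k(i))$. The
latter is a Cohen--Macaulay module of dimension $2$, with Hilbert
series $3T/(1-T)^2$. Its minimal resolution is therefore
$0 \to S_k(-2)^3 \to S_k(-1)^3$. By flatness this lifts to a resolution
\[ 0 \to S(-2)^3 \to S(-1)^3 \to \bigoplus_i H^0(Y,\QQ(i)) \to 0. \]
The matrix of linear forms here is an integral cube $\Phi'$. Its
determinant is a multiple of $g$ and is non-zero mod $\pi$, so it is a
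unit times $g$. Hence $v(\Delta(\Phi')) = v(\Delta_E) + 12r$. Over $K$,
both $\Phi$ and $\Phi'$ give minimal resolutions of the sheaf $Q$ on
$\PP^2$, so they are $K$-equivalent.

\medskip

It remains to treat hypercubes. A hypercube $\Phi$ determines six
$(2,2)$-forms $\Phi_{ij}$. They have the same discriminant as $\Phi$,
their curves are isomorphic to $C$, and
$\kappa(\Phi) = \max \kappa(\Phi_{ij})$. Take $\Phi$ to be integral and
minimal. The result for $(2,2)$-forms gives
\[ v(\Delta(\Phi)) \ge v(\Delta_E)
   + 12 \max\big(\kappa(\Phi_{ij}),\cond(C)\big) \]
for all $i,j$, with equality when $\Phi_{ij}$ is minimal. By
\cite[Corollary 4.3]{FR}, an integral hypercube is minimal if and only
if at least one of the $\Phi_{ij}$ is minimal. So
$v(\Delta(\Phi)) = v(\Delta_E) + 12 r$.
\end{ProofOf}

\begin{Remark}
We end with examples where the minimal level exceeds $1$. Let $K$ be a
local field, let $n = 2$ or $3$, and let $\psi$ be a character of
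$K^\times$ of order $n$ and conductor exponent $f$. Let $E$ be the Tate
curve with parameter $q = \pi^{2n}$. Then $E(K) = K^\times/q^{\Z}$, and
the $E_r(K)$ are the usual unit groups. By Tate duality $\psi = \psi_C$
for some torsor $C$ under $E$. Since $\psi$ vanishes on norms from the
corresponding cyclic extension of degree $n$, the curve $C$ has a point
over that extension. So it has a line bundle $L$ of degree $n$. The
point $P = \pi^n$ is non-zero, has $\kappa(P) = 0$, and lies in the
kernel of $\psi$. It is therefore the class of a line bundle $Q$ on
$C$. By Theorems~\ref{thm:cond}(iii) and~\ref{main}, the $(2,2)$-form
or cube given by $|L| \times |L \otimes Q|$ has minimal level $f$.

There is a quadratic character of $\Q_2^\times$ with $f = 3$, and a
cubic character of $\Q_3^\times$ with $f=2$. So in these cases the
bound in Theorem~\ref{thm:cond}(iv) is attained. If $\charic(K) = n$
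then Artin--Schreier characters have arbitrarily large conductor, and
so the minimal level is unbounded.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{An}
S. Anantharaman,
Sch\'emas en groupes, espaces homog\`enes et espaces alg\'ebriques sur
une base de dimension 1, {\em M\'em. Soc. Math. France} {\bf 33}
(1973), 5--79.

\bibitem{ARVT}
M. Artin, F. Rodriguez-Villegas and J. Tate,
On the Jacobians of plane cubics, {\em Adv. Math.} {\bf 198} (2005),
366--382.

\bibitem{BT}
A. Bertapelle and J. Tong,
On torsors under elliptic curves and Serre's pro-algebraic structures,
{\em Math. Z.} {\bf 277} (2014), 91--147.

\bibitem{BH}
M. Bhargava and W. Ho,
Coregular spaces and genus one curves, {\em Camb. J. Math.} {\bf 4}
(2016), 1--119.

\bibitem{BLR}
S. Bosch, W. L\"utkebohmert and M. Raynaud,
{\em N\'eron models}, Springer-Verlag, Berlin, 1990.

\bibitem{BN}
M. Bright and R. Newton,
Evaluating the wild Brauer group, {\em Invent. Math.} {\bf 234} (2023),
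819--891.

\bibitem{CE}
G. Casnati and T. Ekedahl,
Covers of algebraic varieties I, {\em J. Algebraic Geom.} {\bf 5}
(1996), 439--460.

\bibitem{CFS}
J.E. Cremona, T.A. Fisher and M. Stoll,
Minimisation and reduction of 2-, 3- and 4-coverings of elliptic
curves, {\em Algebra \& Number Theory} {\bf 4} (2010), 763--820.

\bibitem{F1}
T.A. Fisher,
The invariants of a genus one curve, {\em Proc. Lond. Math. Soc.}
{\bf 97} (2008), 753--782.

\bibitem{F5}
T.A. Fisher,
Minimisation and reduction of 5-coverings of elliptic curves,
{\em Algebra \& Number Theory} {\bf 7} (2013), 1179--1205.

\bibitem{FR}
T.A. Fisher and L. Radi\v{c}evi\'{c},
Some minimisation algorithms in arithmetic invariant theory,
{\em J. Th\'eor. Nombres Bordeaux} {\bf 30} (2018); arXiv:1703.01940.

\bibitem{La}
S.G. Langton,
Valuative criteria for families of vector bundles on algebraic
varieties, {\em Ann. of Math.} {\bf 101} (1975), 88--110.

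\bibitem{Li}
S. Lichtenbaum,
Duality theorems for curves over $p$-adic fields, {\em Invent. Math.}
{\bf 7} (1969), 120--136.

\bibitem{Liu96}
Q. Liu,
Mod\`eles entiers des courbes hyperelliptiques sur un corps de
valuation discr\`ete, {\em Trans. Amer. Math. Soc.} {\bf 348} (1996),
4577--4610.

\bibitem{Liu}
Q. Liu,
{\em Algebraic geometry and arithmetic curves}, Oxford University
Press, 2002.

\bibitem{LLR}
Q. Liu, D. Lorenzini and M. Raynaud,
N\'eron models, Lie algebras, and reduction of curves of genus one,
{\em Invent. Math.} {\bf 157} (2004), 455--518.

\bibitem{Mi}
J.S. Milne,
{\em Arithmetic duality theorems}, second edition, BookSurge, 2006.

\bibitem{Mu}
D. Mumford,
Enriques' classification of surfaces in char $p$: I, in {\em Global
analysis}, Univ. Tokyo Press, 1969, 325--339.

\bibitem{Ra}
L. Radi\v{c}evi\'{c},
Capitulation discriminants of genus one curves, arXiv:2212.00838.

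\bibitem{Sa}
M. Sadek,
Minimal genus one curves, {\em Funct. Approx. Comment. Math.} {\bf 46}
(2012), 117--131.

\bibitem{Sil}
J.H. Silverman,
{\em The arithmetic of elliptic curves}, Graduate Texts in Mathematics
{\bf 106}, Springer-Verlag, New York, 1986.

\end{thebibliography}
\end{document}
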